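\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bR{{\mathbb R}}
\def\br{{\mathbf r}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\noindent{\LARGE\bf Proving the generic quantum instability of a Cauchy horizon via a deformation of the mass\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
We consider a real Klein-Gordon field of mass $m>0$ on a subextremal Reissner-Nordstr\"om-de Sitter black hole. Its expected energy flux is known to behave, in every Hadamard state, as a state independent constant times $V^{-2}$, where $V$ is a regular coordinate vanishing on the Cauchy horizon. Hollands, Wald and Zahn argued that this constant is generically different from zero, a claim which has been supported numerically. We prove it. For every $m>0$ the constant vanishes only on a closed set of measure zero of black hole parameters. In addition, for each black hole whose charge is smaller than its mass and whose radius is at most one quarter of the cosmological one, it vanishes for at most finitely many $m$ in any bounded interval. The proof deforms the modes of the Unruh state to complex masses. We show that the renormalized flux continues analytically to negative values of $m^2$ and that it becomes singular there.\par}

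\section{Introduction}

In the algebraic formulation of quantum field theory, the observables of a free field are determined by the equation of motion on any globally hyperbolic spacetime, and the physically admissible states are those of Hadamard form. In each of them the renormalized stress-energy tensor is smooth. Nothing of the sort is guaranteed at a Cauchy horizon, where global hyperbolicity ends. Charged and rotating black holes contain such horizons, and the strong cosmic censorship conjecture asserts that perturbations turn them into singularities. Three questions present themselves.

The first is whether classical fields suffice to this end. On Reissner-Nordstr\"om-de Sitter spacetime the blueshift at the Cauchy horizon competes with the exponential decay in the exterior \cite{HV}. Computations of quasinormal frequencies indicate that, close to extremality, decay prevails and the energy stays locally finite \cite{Cardoso,DRS1}.

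The second is how singular a quantum field can be. Hollands, Wald and Zahn \cite{HWZ} showed that the leading term of $\langle T_{VV}\rangle$ is a constant multiple of $V^{-2}$, where $V$ is a Kruskal coordinate vanishing on the horizon. The constant, which we call $\cC$ up to a normalization, is the same for all Hadamard states. A restriction on the size of the spectral gap was later removed by Hintz and Klein \cite{HK}.

The third question, on which the physical content of these results depends, is whether $\cC\neq0$. In two dimensions $\cC$ can be computed exactly \cite{HWZ}, while for the BTZ black hole it vanishes \cite{DRS2,HWZ}. In four dimensions it is an infinite sum of integrals of scattering coefficients, with large cancellations and with no definite sign. It was argued in \cite{HWZ} that $\cC\neq0$ for generic parameters, and a numerical scan \cite{HKZ} agrees with this expectation. There are similar computations for other black holes \cite{ZLO,KSCH}, as well as an approximate analytic treatment near extremality for $\Lambda=0$ \cite{ZO}. To our knowledge no proof has been given. The goal of this paper is to give one.

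We vary the mass, as in the deformation argument in parameter space of Dappiaggi and Drago \cite{DD}. They use an extended M\o ller operator to carry a state from one value of the mass to another, keeping the Hadamard property and the spatial symmetries. They also observe that zero modes can obstruct the removal of the cut-off on which this operator depends. M\o ller operators are normally used to construct states, see \cite{CMSS} for a recent instance. Here they serve to write the radial modes, which are the usual Jost solutions. We push the mass to complex and then to tachyonic values, where the modes no longer define a state but the flux has an analytic continuation. If this continuation is singular somewhere, then $\cC$ cannot vanish identically on the physical masses.

As a first step we prove that the sum defining $\cC$ converges uniformly for $m^2$ in a complex neighbourhood of any bounded real interval, once finitely many angular momenta are set aside. The cancellations are captured by an exact identity, obtained by continuing a radial mode past the event and the Cauchy horizon in the complex $r$-plane. As a second step we continue the remaining terms and we locate a singularity. This yields the generic statement, Theorem \ref{main}. A different singularity yields Theorem \ref{small}, which covers every black hole with $0<|Q|<M$ and $r_c\geq4r_+$.

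Some of the ingredients have well-known precedents. Poles of two-point functions at negative $m^2$ are familiar from de Sitter space \cite{BEM}. The generic presence of a zero frequency pole in the interior scattering coefficients was found by Kehle and Shlapentokh-Rothman \cite{KS}. Monodromy methods for black hole scattering are developed in \cite{CLMR}, and the multiplier in Lemma \ref{ext} is of the usual Morawetz type, see \cite{DR}.

The paper is organized as follows. In Section 2 we introduce the M\o ller operators for the radial equation and the scattering coefficients. In Section 3 we recall the expression of $\cC$ and we prove that it is analytic in the mass. Section 4 contains the deformation argument and the generic result. In the last section we establish the explicit sufficient condition.

\section{The extended M\o ller operator - Radial modes}

Consider the metric $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, where, with $H^2\doteq\Lambda/3$,
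\begin{equation}\label{Delta}
\Delta\doteq r^2f=r^2-2Mr+Q^2-H^2r^4=-H^2(r-r_0)(r-r_-)(r-r_+)(r-r_c).
\end{equation}
Here $0<r_-<r_+<r_c$ are the radii of the Cauchy, event and cosmological horizon, while $r_0=-(r_-+r_++r_c)$. The triples $\br=(r_-,r_+,r_c)$ form a connected open cone $\cP\subset\bR^3$, diffeomorphic to the set of subextremal values of $(M,|Q|,\Lambda)$. A subscript $r$ denotes a derivative, and the surface gravities are $\kappa_j\doteq|f_r(r_j)|/2$. We fix the tortoise coordinate
$$x\doteq\sum_{j\in\{0,-,+,c\}}\frac{\log|r-r_j|}{f_r(r_j)},\qquad dx=\frac{dr}{f},$$
and we denote $d/dx$ by a prime. Both in the {\em exterior} $(r_+,r_c)$ and in the {\em interior} $(r_-,r_+)$, $x$ ranges over $\bR$ and it tends to $-\infty$ at $r_+$.

We write $z$ for the squared mass and $L\doteq l(l+1)$. If $Y_l$ is a spherical harmonic, $e^{-i\omega t}Y_l\,u(x)/r$ lies in the kernel of $\square-z$ if and only if
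\begin{equation}\label{RW}
-u''+Uu=\omega^2u,\qquad U=LU_0+U_1,\quad U_0=\frac f{r^2},\quad U_1=f\Big(\frac{f_r}r+z\Big).
\end{equation}
In terms of $\psi=u/r$ this reads
\begin{equation}\label{rad}
(\Delta\psi_r)_r+\Big(\frac{\omega^2r^4}{\Delta}-L-zr^2\Big)\psi=0,
\end{equation}
whose only finite singular points are the four roots of $\Delta$. The Wronskian of two solutions is $W(u,\hat u)\doteq u\hat u'-u'\hat u=\Delta(\psi\hat\psi_r-\psi_r\hat\psi)$.

\begin{definition}
Let $\omega\in\bR$, $z\in\mathbb C$ and let $(G_+h)(x)\doteq-\int_{-\infty}^x\omega^{-1}\sin(\omega(x-y))h(y)\,dy$. Define $G_c$ in the exterior and $G_-$ in the interior by the same formula with lower limit $+\infty$. We call {\bf extended M\o ller operator} based at the horizon $j\in\{-,+,c\}$ the map
$$R_j(z)\doteq(\mathbb I+G_jU)^{-1}=\sum_{k\geq0}(-G_jU)^k,$$
acting on continuous functions which are bounded near that horizon. We set
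$$u_+\doteq R_+(z)e^{-i\omega x},\qquad u_c\doteq R_c(z)e^{i\omega x},\qquad u_-\doteq R_-(z)e^{i\omega x}.$$
\end{definition}

Each $u_j$ solves \eqref{RW}, and $u_+$ is defined on both sides of $r_+$. The Volterra series gives
\begin{equation}\label{volt}
|u_+(x)|\leq\exp\int_{-\infty}^x(x-y)|U(y)|\,dy,
\end{equation}
and similarly at the other horizons. The map $R_j(z)R_j(z')^{-1}$ intertwines the equations with squared masses $z'$ and $z$, leaving the data on the horizon unchanged. In the interior $x$ is a time coordinate, and this map is the operator of \cite{DD}, mode by mode. The exponential decay of $f$ makes the cut-off unnecessary.

Near $r_j$, the function $u_j$ is $|r-r_j|^{-i\omega/2\kappa_j}$ times a convergent power series. By the classical theory of regular singular points,
\begin{equation}\label{entire}
u_j/\Gamma(1-i\omega/\kappa_j)\quad\text{is entire in $(\omega,z)$ and jointly real analytic in $\br$.}
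\end{equation}
A tilde will always denote the substitution $\omega\mapsto-\omega$. For real $\omega$ and $z$ it acts on the $u_j$ as complex conjugation. We define the scattering coefficients by
$$u_c=A\tilde u_++Bu_+\quad\text{in the exterior},\qquad u_+=a\tilde u_-+bu_-\quad\text{in the interior}.$$
Taking Wronskians one finds
\begin{gather}
D\doteq2i\omega A=W(u_+,u_c),\qquad 2i\omega B=W(u_c,\tilde u_+),\notag\\
2i\omega a=W(u_+,u_-),\qquad 2i\omega b=W(\tilde u_-,u_+),\label{wr}\\
A\tilde A-B\tilde B=1,\qquad a\tilde a-b\tilde b=1,\qquad u_+=A\tilde u_c-\tilde Bu_c.\label{unit}
\end{gather}
Hence $A,B,a,b$ have at most a simple pole at $\omega=0$, while $A+B$ and $a+b$ are regular there. We display the index $l$ only when needed.

\begin{definition}
We call $z\in\bR$ a {\bf threshold} for $l$ if $D_l(0,z)=0$. We call $\gamma>0$ a {\bf growth rate} for $(l,z)$ if $D_l(i\gamma,z)=0$.
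\end{definition}

At a threshold, \eqref{rad} has a bounded static solution in the exterior. In other words $-z$ is an eigenvalue of the form $\int_{r_+}^{r_c}(\Delta|\psi_r|^2+L|\psi|^2)dr$ in $L^2(r^2dr)$. By comparison with the Legendre operator, its spectrum is discrete. If $\lambda_l$ is the lowest eigenvalue, the largest threshold is $z_l\doteq-\lambda_l$, and
$$0=z_0>z_1>z_2>\dots$$

\begin{lemma}\label{zeros}
Let $l$ be fixed and let $z$ be real.
\begin{enumerate}
\item $|A|\geq1$ for real $\omega\neq0$.
\item The zeros of $D$ with $\Im\omega>0$ are simple, purely imaginary and finite in number. There are none if $z\geq z_l$.
\item If $z_*$ is a threshold, then $\partial_\omega D$ and $\partial_zD$ do not vanish at $(0,z_*)$. For $z$ near $z_*$, $D$ has exactly one zero $i\gamma(z)$ near $0$. The function $\gamma$ is analytic, real for real $z$, and $d\gamma/dz<0$.
\item This function extends to a strictly decreasing analytic branch of growth rates on $(-\infty,z_*)$. Every growth rate lies on one such branch.
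\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from \eqref{unit}. A zero with $\Im\omega>0$ corresponds to an eigenvalue $\omega^2$ of the self-adjoint operator $-\partial_x^2+U$ on $L^2(\bR)$. Thus $\omega=i\gamma$ with $\gamma^2\leq\sup|U|$, and multiplication of \eqref{rad} by $\psi$ shows that $z<z_l$. At any zero with $\omega=i\gamma$, $\gamma\geq0$, the real functions $u_+$ and $u_c$ are proportional. Green's identity gives $|\partial_zD|=|\int fu_+u_c\,dx|\neq0$ and, if $\gamma>0$, $|\partial_\omega D|=2\gamma|\int u_+u_c\,dx|\neq0$. If $\gamma=0$, then $|\partial_\omega D|=2|A(0)|\geq2$. The number of zeros is finite since $D$ is holomorphic near the closed upper half plane.

As $D(i\gamma,z)$ is real, the implicit function theorem yields real analytic branches. They are strictly decreasing where $\gamma>0$, because $\partial_zU=f>0$. This fixes also the sign in the third item. By the bound on $\gamma$, a branch continues indefinitely to the left. To the right it must reach $\gamma=0$ at some $z\leq z_l$.
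\end{proof}

\section{The extended M\o ller operator - Flux at complex mass}

The Unruh state is specified by data on the past event and cosmological horizons which do not depend on the mass. Hence the M\o ller operators carry all of its dependence on $z$. With $\theta_j\doteq\pi\omega/\kappa_j$, let
\begin{equation}\label{n}
n_l\doteq\frac{a\tilde a}{A\tilde A}(\coth\theta_c-\coth\theta_+)+(a\tilde a+b\tilde b)\coth\theta_++\frac1{\sinh\theta_+}\Big(\frac{abB}A+\frac{\tilde a\tilde b\tilde B}{\tilde A}\Big)-\coth\theta_-,
\end{equation}
\begin{equation}\label{C}
c_l(z)\doteq\int_\bR\omega\,n_l(\omega,z)\,d\omega,\qquad\cC(\br,z)\doteq\frac1{32\pi^2r_-^2}\sum_{l\geq0}(2l+1)\,c_l(z).
\end{equation}
The physical meaning of $\cC$ is given by the following known result. We put $v=t+x$ and $V=-e^{-\kappa_-v}$, so that the Cauchy horizon is at $V=0$.

\begin{theorem}[\cite{HWZ,HK}]\label{known}
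Let $\br\in\cP$ and $z=m^2>0$. Let $\Psi$ be a Hadamard state of the minimally coupled field on the globally hyperbolic spacetime formed by the exterior, the black hole interior and the region beyond the future cosmological horizon. Then, along the radial null geodesics $t-x=\text{const}$ of the interior,
$$\lim_{V\to0}V^2\langle T_{VV}\rangle_\Psi=\kappa_-^{-2}\,\cC(\br,m^2).$$
\end{theorem}

The positive spectral gap assumed in \cite{HK} follows from the high energy estimates of \cite{HV} and from the absence of modes with $\Im\omega\geq0$ for $z>0$. Formula \eqref{C} is the mode sum of \cite{HWZ,HKZ} in our conventions. To compare the two, take $\omega,z>0$. On account of \eqref{unit},
$$n_l+\coth\theta_-=\Big|\frac aA\Big|^2\coth\theta_c+\frac1{2\sinh\theta_+}\sum_\pm\Big|e^{\pm\theta_+/2}\frac{aB}A+e^{\mp\theta_+/2}\,\tilde b\Big|^2.$$
The two terms collect the squared amplitudes of the $v$-dependent part, at $r_-$, of the Unruh modes issuing from the cosmological and from the event horizon. The subtraction of $\coth\theta_-$ is the renormalization. Our results on $\cC$ use only \eqref{n} and \eqref{C}. Theorem \ref{known} serves to interpret them.

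We start from the behaviour at low frequency. Let $\alpha_l(z)$ be the value of the interior Wronskian $W(u_+,u_-)$ at $\omega=0$. It is real for real $z$, and it vanishes if and only if \eqref{rad} has a non-trivial bounded static solution in the interior.

\begin{lemma}\label{low}
The function $F\doteq D\tilde D\,\omega n_l$ is even in $\omega$ and holomorphic for $|\Im\omega|<\min_j\kappa_j$ and $z\in\mathbb C$. If $z$ is a threshold and $\alpha_l(z)\neq0$, then $F(0,z)>0$.
\end{lemma}

\begin{proof}
We have
$$\frac F{4\omega^3}=a\tilde a(\coth\theta_c-\coth\theta_+)+A\tilde A\big((a\tilde a+b\tilde b)\coth\theta_+-\coth\theta_-\big)+\frac{abB\tilde A+\tilde a\tilde b\tilde BA}{\sinh\theta_+}.$$
Thus $F$ is even, and its only possible singularity in the strip is a double pole at $\omega=0$. The leading terms of $a\tilde a$, $b\tilde b$, $ab$ and $\tilde a\tilde b$ are all equal to $\alpha_l^2/4\omega^2$. The coefficients of $\omega^{-2}$ in $B\tilde A$ and in $\tilde BA$ are opposite to that in $A\tilde A$. Hence the pole cancels. At a threshold $A$ and $B$ are regular and real at $\omega=0$, with $A^2-B^2=1$. Therefore $F(0,z)=\pi^{-1}\alpha_l^2\big(\kappa_c+\kappa_+(A+B)^2\big)$.
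\end{proof}

In order to sum over $l$ at complex mass we need two ancillary lemmas. Until the end of the section we fix $Z>0$ and we assume $|\Re z|\leq Z$, $|\Im z|\leq1$, $\omega\in\bR\setminus\{0\}$. All constants are independent of $l,\omega,z$, and they can be chosen locally uniformly in $\br$.

\begin{lemma}\label{ext}
There exists $\eta>0$ such that, if $|\Im z|\leq\eta$ and $l+|\omega|$ is large enough, then
\begin{equation}\label{AB}
1+|B|^2\leq2|A|^2.
\end{equation}
If moreover $l$ is large enough, then $\int_\bR f(|u_+|^2+|u_c|^2)\,dx\leq C|D|^2$ in the exterior.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{RW} in the exterior. Call $\Sigma$ the sum of the squared moduli of the four coefficients of $e^{\pm i\omega x}$ in its asymptotic expansions at $x=\pm\infty$.

The function $U_0$ vanishes at $r_-,r_+,r_c$ and $(U_0)_r=-2(r^2-3Mr+2Q^2)/r^5$. Hence it has exactly one critical point $r_p$ in $[r_+,r_c]$, which is a non-degenerate maximum. Setting $y=r-r_p$, it holds that $y'=f$ and $-yU_0'\geq cfy^2$. The derivative of
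$$y\big(|u'|^2+(\omega^2-LU_0)|u|^2\big)+y'\Re(\bar uu')-\tfrac12y''|u|^2$$
is
$$2f|u'|^2-LyU_0'|u|^2+2y\Re(U_1u\bar u')+\big(f\Re U_1-\tfrac12y'''\big)|u|^2.$$
Since $|U_1|+|y'''|\leq Cf$, integration gives
$$\int f(|u'|^2+Ly^2|u|^2)\,dx\leq C\omega^2\Sigma+C\int f|u|^2dx.$$
Let $\chi\in C_0^\infty(\bR)$ be equal to $1$ near $x(r_p)$. From $\int\chi f|u|^2=-\int y(\chi|u|^2)'$ we obtain $\int f|u|^2\leq C\int f(|y||u||u'|+y^2|u|^2)$. Thus the left hand side above dominates $cl\int f|u|^2$, and there exists $l_0$ such that
\begin{equation}\label{mor}
l\int f|u|^2dx\leq C\omega^2\Sigma,\qquad l\geq l_0.
\end{equation}
Next choose $K\geq1$ such that $LU_0\leq\omega^2/2$ whenever $|\omega|\geq K(l+1)$. In this range $\cE=|u'|^2+(\omega^2-LU_0)|u|^2$ obeys $|\cE'|\leq Cf\cE$, so that $|u|^2\leq C\Sigma$. Together with \eqref{mor}, this proves that $\int f|u|^2dx\leq C|\omega|\Sigma$ as soon as $l+|\omega|$ is large.

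We apply this bound to $u_c$ and we integrate $(\Im\bar uu')'=(\Im z)f|u|^2$. The outcome is
$$\big|1+|B|^2-|A|^2\big|\leq C|\Im z|\,(1+|A|^2+|B|^2).$$
If $C\eta\leq1/3$, this implies \eqref{AB} and $\Sigma\leq3|A|^2$. By \eqref{unit} the same argument applies to $u_+$, with $\tilde B$ in place of $B$. The last assertion now follows from \eqref{mor}.
\end{proof}

\begin{lemma}\label{int}
Let $N\in\mathbb N$. If $|\omega|\geq l^{1/4}$ and $|\omega|$ is large, then $|a|\leq C$ and $|b|\leq C_N|\omega|^{-N}$. If $|\omega|\leq l^{1/4}$ and $l$ is large, then $|\omega a|+|\omega b|\leq l^C$.
\end{lemma}

\begin{proof}
In the interior \eqref{RW} reads $u''=-\Omega^2u+U_1u$, with $\Omega=(\omega^2+L|f|/r^2)^{1/2}$. The first statement is an adiabatic estimate. The vector $Y=(\Omega^{1/2}u+i\Omega^{-1/2}u',\,\Omega^{1/2}u-i\Omega^{-1/2}u')$ obeys
$$Y'=(-i\Omega\sigma_3+E)Y,\qquad E=\frac{\Omega'}{2\Omega}\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{iU_1}{2\Omega}\begin{pmatrix}1&1\\-1&-1\end{pmatrix},$$
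where $\sigma_3={\rm diag}(1,-1)$. Let $\mu=\min(1,(L+1)|f|)$, so that $\int\mu\,dx\leq C\log(2+l)\leq C\log|\omega|$. We write $O_k$ for a function which is $O(\mu|\omega|^{-k})$ together with each of its $x$-derivatives. All $x$-derivatives of $U_0$ and $U_1$ are $O(|f|)$. Hence the diagonal part of $E$ is $O_1$ and its off-diagonal part $E_{\rm off}$ is $O_0$.

Suppose that $E_{\rm off}=O_k$. Let $P=O_{k+1}$ be the off-diagonal matrix with $[-i\Omega\sigma_3,P]=-E_{\rm off}$. The substitution $Y=(1+P)\hat Y$ replaces $E$ with
$$(1+P)^{-1}(E-E_{\rm off}+EP-P')=E-E_{\rm off}+O_{k+1},$$
and it does not alter the asymptotic behaviour at $x=\pm\infty$. After $N+1$ steps the diagonal part is still $O_1$ and the off-diagonal part is $O_{N+1}$. Their $L^1$ norms are $O(1)$ and $O(|\omega|^{-N})$ respectively. For $u=u_+$ and $\omega>0$, the moduli of the components of $Y/(2\sqrt\omega)$ tend to $(1,0)$ at $-\infty$ and to $(|a|,|b|)$ at $+\infty$. For $\omega<0$ the components are exchanged. Since $\Omega$ is real, Gronwall's inequality proves the first statement.

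For the second one, take $X=C\log l$ such that $\int_{|x|>X}(1+|x|)|U|\,dx\leq1$. By \eqref{volt} and the integral equation, the Cauchy data of $u_+$ at $-X$, and those of $u_-,\tilde u_-$ at $X$, are $O(1+|\omega|)$. The energy $\cE=|u'|^2+(1+\Omega^2)|u|^2$ obeys $|\cE'|\leq C\cE$, so that it grows at most by a power of $l$ across $[-X,X]$. It remains to evaluate \eqref{wr} at $x=X$.
\end{proof}

\noindent We can now prove the main estimate of this section.

\begin{proposition}\label{decay}
Let $|\Re z|\leq Z$, $|\Im z|\leq\eta$ and $N\in\mathbb N$. If $l+|\omega|$ is large enough, then $n_l(\omega,z)$ is holomorphic in $z$ and
$$|\omega\,n_l(\omega,z)|\leq C_N(l+|\omega|)^{-N}.$$
\end{proposition}

\begin{proof}
By \eqref{AB}, applied at $\pm\omega$, the functions $1/A$, $B/A$, $1/\tilde A$ and $\tilde B/\tilde A$ are holomorphic and bounded. Suppose first that $|\omega|\geq l^{1/4}$. We write $a\tilde a+b\tilde b=1+2b\tilde b$ in \eqref{n}. Every term then contains either $b\tilde b$, or $1/\sinh\theta_+$, or a difference of two hyperbolic cotangents. The claim follows from Lemma \ref{int}.

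From now on $|\omega|\leq l^{1/4}$ and $l$ is large. We shall prove that $|\omega n_l|\leq Ce^{-cl}$.

\smallskip
{\em An exact identity.} We continue $u_c/r$ analytically from the exterior, through the upper or through the lower half of the $r$-plane. We mark the two continuations of $u_c$ with $\uparrow$ and $\downarrow$. Passing above $r_j$ from right to left multiplies $u_j$ by $e^{\theta_j/2}$ and $\tilde u_j$ by $e^{-\theta_j/2}$. Passing below has the opposite effect. Hence, in the interior, $u_c^\uparrow=\xi^\uparrow\tilde u_-+\zeta^\uparrow u_-$ with
$$\xi^\uparrow=e^{-\theta_+/2}A\tilde b+e^{\theta_+/2}Ba,\qquad\zeta^\uparrow=e^{-\theta_+/2}A\tilde a+e^{\theta_+/2}Bb,$$
while $\xi^\downarrow,\zeta^\downarrow$ are obtained by reversing the sign of $\theta_+$. It follows that
\begin{align*}
\xi^\uparrow\zeta^\downarrow-\xi^\downarrow\zeta^\uparrow&=2AB\sinh\theta_+,\\
\xi^\uparrow\zeta^\downarrow+\xi^\downarrow\zeta^\uparrow&=2A^2\tilde a\tilde b+2B^2ab+2AB(a\tilde a+b\tilde b)\cosh\theta_+.
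\end{align*}
Let $w$ be the Wronskian of the two continuations on $(r_0,r_-)$. Then $w=2i\omega(e^{-\theta_-}\xi^\uparrow\zeta^\downarrow-e^{\theta_-}\xi^\downarrow\zeta^\uparrow)$. Provided that $B\neq0$, this means that
\begin{equation}\label{mono}
w=-4i\omega AB\sinh\theta_+\sinh\theta_-\;n^0,
\end{equation}
where
$$n^0\doteq(a\tilde a+b\tilde b)\coth\theta_++\frac1{\sinh\theta_+}\Big(\frac{abB}A+\frac{\tilde a\tilde bA}B\Big)-\coth\theta_-.$$
By \eqref{unit},
\begin{equation}\label{diff}
n_l-n^0=\frac{4\omega^2}{D\tilde D}\Big(a\tilde a(\coth\theta_c-\coth\theta_+)-\frac{\tilde a\tilde b}{\sinh\theta_+}\frac AB\Big).
\end{equation}

{\em Smallness under the barrier.} The Schwarz-Christoffel map $S(r)=\int_{r_+}^r\Delta^{-1/2}dr$ sends the upper half plane onto a rectangle. The interval $[r_+,r_c]$ goes to a side $[0,d]$, and $[r_0,r_-]$ goes to the opposite side. Thus $\{\Re S=d/2\}$ is an arc joining a point $r_2\in(r_+,r_c)$ to a point $r_1\in(r_0,r_-)$. It avoids $\infty$ and the roots of $\Delta$.

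Let $x_2=x(r_2)$. For $|x-x_2|\leq2$, every solution obeys $(|u|^2)''\geq c^2l^2|u|^2$. Consequently $|u(x+\tau)|^2+|u(x-\tau)|^2\geq2\cosh(cl\tau)|u(x)|^2$ for $|x-x_2|\leq1/2$ and $0\leq\tau\leq3/2$. We integrate over $1\leq\tau\leq3/2$, we use Lemma \ref{ext}, and we bound $u'$ by means of \eqref{RW}. With a new constant $c>0$,
\begin{equation}\label{agmon}
|u_j(x_2)|+|u_j'(x_2)|\leq Ce^{-cl}|D|,\qquad j=+,c.
\end{equation}
Since $D=W(u_+,u_c)\neq0$, this forces $|D|\geq C^{-1}e^{2cl}$. The same holds for $\tilde D$. The identity $(B/A)(\tilde B/\tilde A)=1-4\omega^2/(D\tilde D)$ and \eqref{AB} then give $|B/A|\geq1/2$. By \eqref{diff} and Lemma \ref{int}, $\omega(n_l-n^0)$ is exponentially small.

\smallskip
{\em Transport along the arc.} Write $S=d/2+i\tau$ and $\phi=\Delta^{1/4}\psi$. On the arc \eqref{rad} becomes
$$\phi_{\tau\tau}=-\big(L+O(1+\omega^2)\big)\phi=-\big(L+O(l^{1/2})\big)\phi.$$
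Therefore $|\phi_\tau|^2+L|\phi|^2$ changes at most by a bounded factor between $r_2$ and $r_1$. The same is true on the complex conjugate arc. Evaluating $w$ at $r_1$ and using \eqref{agmon}, we get $|w|\leq Cl^2e^{-2cl}|D|^2$. Finally \eqref{mono} yields
$$|\omega n^0|=\frac{\omega^2}{|\sinh\theta_+\sinh\theta_-|}\,\Big|\frac AB\Big|\,\frac{|w|}{|D|^2}\leq Cl^2e^{-2cl}.\qedhere$$
\end{proof}

\begin{corollary}\label{analytic}
Each $c_l$ is holomorphic near every real $z$ which is not a threshold for $l$. For each $k\geq0$, the sum $\sum_{l\geq k}(2l+1)c_l$ is holomorphic near $(z_k,\infty)$. The function $\cC$ is continuous on $\cP\times(0,\infty)$.
\end{corollary}

\begin{proof}
Proposition \ref{decay} controls the region where $l+|\omega|$ is large. What is left involves finitely many $l$ and a compact set of real frequencies. There $\omega n_l=F/(D\tilde D)$, where $F$ is regular by Lemma \ref{low}. By Lemma \ref{zeros}, the denominator does not vanish for real $z$ other than thresholds. By compactness it does not vanish for nearby values of $z$ and $\br$ either.
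\end{proof}

\section{The deformation argument}

We now lower the squared mass below zero. Whenever a threshold is crossed, two poles of $\omega n_l$ pass through the real axis in opposite directions, and their residues have to be taken into account. We need to do so only for $l=0$.

Let $\gamma(z)$ be a branch of growth rates for $l=0$. We say that it is {\em resonant} at $z$ if $\gamma(z)$ is an integer multiple of one of $\kappa_-,\kappa_+,\kappa_c$, or else if $D_0(-i\gamma(z),z)=0$. By Lemma \ref{zeros}, a branch is not resonant close to the threshold where it starts. By analyticity and \eqref{entire}, it is resonant only on a discrete set. Elsewhere the residue of $\omega n_0$ at $\omega=i\gamma(z)$ is
\begin{equation}\label{res}
\rho_\gamma(z)=\frac{\omega a}{\partial_\omega A}\Big(\frac{\tilde a}{\tilde A}(\coth\theta_c-\coth\theta_+)+\frac{bB}{\sinh\theta_+}\Big)\Big|_{\omega=i\gamma(z)}.
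\end{equation}
This function is meromorphic along the branch and holomorphic at its non-resonant points.

\begin{proposition}\label{cont}
The restriction of $c_0$ to $(0,\infty)$ extends to a meromorphic function $\hat c_0$ near $\bR$. Outside a discrete subset of $\bR$,
\begin{equation}\label{chat}
\hat c_0(z)=c_0(z)-4\pi i\sum_\gamma\rho_\gamma(z),
\end{equation}
where the sum runs over the growth rates for $(0,z)$.
\end{proposition}

\begin{proof}
The sum is empty for $z>0$. Away from thresholds, the right hand side is meromorphic by Corollary \ref{analytic}. Let $z_*$ be a threshold and let $i\gamma(z)$ be the zero of $D$ which crosses the origin. Near $(0,z_*)$, Lemmas \ref{zeros} and \ref{low} give
$$\omega n_0=\frac{F_*(\omega^2,z)}{\omega^2+\gamma^2}$$
with $F_*$ holomorphic. Hence $\rho_\gamma=F_*(-\gamma^2,z)/(2i\gamma)$ is meromorphic near $z_*$. Moreover $\omega n_0-2i\gamma\rho_\gamma/(\omega^2+\gamma^2)$ is regular at $(0,z_*)$, and its integral $I(z)$ over $\bR$ is holomorphic near $z_*$. For real $z\neq z_*$,
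$$c_0(z)=I(z)+2\pi i\,\rho_\gamma(z)\operatorname{sgn}\gamma(z).$$
Thus $I-2\pi i\rho_\gamma$ is equal to $c_0$ on the right of $z_*$ and to $c_0-4\pi i\rho_\gamma$ on the left. The other terms of \eqref{chat} are meromorphic across $z_*$.
\end{proof}

Let $\cG\subset\cP$ be the set of those $\br$ for which $\cC(\br,\cdot)$ does not vanish identically on $(0,\infty)$.

\begin{proposition}\label{crit}
If $\br\in\cG$, then $\cC(\br,\cdot)$ has finitely many zeros in each bounded subset of $(0,\infty)$. Each of the following conditions implies that $\br\in\cG$:
\begin{enumerate}
\item $\hat c_0$ has a pole in $(z_1,0)$;
\item $\hat c_0$ is regular at $z_1$ and $\alpha_1(z_1)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\hat c_0+3c_1+\sum_{l\geq2}(2l+1)c_l$ is meromorphic near $(z_1,\infty)$, and it is a constant multiple of $\cC$ on $(0,\infty)$. Since $z_1<0$, the identity theorem gives the first assertion. The terms with $l\geq1$ are holomorphic on $(z_1,\infty)$, so that they cannot cancel a pole of $\hat c_0$. This settles the first condition.

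Under the second one, all terms but $3c_1$ stay bounded as $z\downarrow z_1$. For $l=1$ and real $(\omega,z)$ near $(0,z_1)$, Lemma \ref{low} and $D_1(0,z_1)=0$ give
$$\omega n_1=\frac F{|D|^2}\geq\frac c{\omega^2+(z-z_1)^2}.$$
The other frequencies give a bounded contribution. Hence $c_1(z)\to+\infty$.
\end{proof}

\noindent The next two lemmas show that the second condition holds almost everywhere. Notice that $z_1$ is real analytic on $\cP$. Indeed it is continuous by the min-max principle, and it is a simple zero of $D_1(0,\cdot)$.

\begin{lemma}\label{gen1}
$\alpha_1(z_1)\neq0$ for almost every $\br\in\cP$.
\end{lemma}

\begin{proof}
This function is real analytic on the connected set $\cP$, so that one point where it does not vanish is enough. Fix $r_-<r_+<\sqrt2\,r_-$ and let $r_c$ be large. Then $H^2r_c^2\to1$, and a constant trial function gives $\lambda_1\leq6/r_c^2$. In the interior $|\Delta|=(r-r_-)(r_+-r)h$, where
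$$h=1-H^2\big(r^2+(r_-+r_+)r+r_-^2+r_-r_++r_+^2\big)\leq1-6H^2r_-^2,$$
and $h\to1$ uniformly. Now $\alpha_1(z_1)=0$ if and only if $1$ is among the eigenvalues $0=\mu_0<\mu_1<\dots$ of
$$-(|\Delta|\psi_r)_r=\mu\,(2-\lambda_1r^2)\psi,\qquad\psi\text{ bounded on }(r_-,r_+).$$
We compare with the Legendre eigenvalues $k(k+1)$ by the min-max principle. For large $r_c$,
$$\mu_1\leq\frac{2-12H^2r_-^2}{2-6r_+^2/r_c^2}<1,\qquad\mu_2\geq3\min h>1.\qedhere$$
\end{proof}

For the remaining computations we put $s=r_++r_c$, $p=r_+r_c$ and $q=r_-(r_-+s)$. From \eqref{Delta},
\begin{equation}\label{spq}
\begin{gathered}
\Delta=H^2(r-r_+)(r_c-r)(r^2+sr-q),\\
H^{-2}=s^2+q-p,\qquad2M=H^2s(p+q),\qquad Q^2=H^2pq.
\end{gathered}
\end{equation}

\begin{lemma}\label{gen2}
For almost every $\br\in\cP$, $z_1$ is not a threshold for $l=0$ and no growth rate for $(0,z_1)$ is resonant. In particular $\hat c_0$ is regular at $z_1$.
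\end{lemma}

\begin{proof}
Let $J(\gamma,\br)\doteq D_0(i\gamma,z_1)/\big(\Gamma(1+\gamma/\kappa_+)\Gamma(1+\gamma/\kappa_c)\big)$. It is entire in $\gamma$ and analytic in $\br$.

We first exhibit one point with the required properties, close to the Nariai limit. Fix $r_-<1$ and put $r_+=1-\epsilon$, $r_c=1+\epsilon$, $r=1+\epsilon y$ and $\gamma=g\kappa_+$. Then $\Delta=\epsilon^2(1-y^2)h$ with $h\to h_0=(3-q)/(3+q)$ as $\epsilon\to0$. Both $\kappa_+/\epsilon$ and $\kappa_c/\epsilon$ tend to $h_0$, while $\kappa_-$ has a positive limit. Furthermore $z_1\to-2$, because $2/r_c^2\leq\lambda_1\leq2/r_+^2$. Hence \eqref{rad}, with $l=0$, $z=z_1$ and $\omega=i\gamma$, is a regular perturbation of
$$\big((1-y^2)\psi_y\big)_y+\Big(\nu(\nu+1)-\frac{g^2}{1-y^2}\Big)\psi=0,\qquad\nu(\nu+1)=\frac2{h_0}.$$
As $r_-$ ranges over $(0,1)$, so does $h_0$, and we can choose $\nu=5/4$. Up to a nowhere vanishing factor, $J$ converges locally uniformly in $g$ to the Wronskian of the Ferrers functions $\mathsf P_\nu^{-g}(\pm y)$. By \cite[\S14.2]{DLMF} this is a multiple of
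$$\frac1{\Gamma(g-\nu)\Gamma(g+\nu+1)}.$$
Its non-negative zeros are $1/4$ and $5/4$, and it does not vanish at $-1/4$ or $-5/4$. The growth rates obey $\gamma^2\leq\sup|U|=O(\epsilon^2)$, so that the corresponding $g$ are bounded. Therefore, for small $\epsilon$, $J(0,\br)\neq0$ and no growth rate is resonant.

It follows that the analytic function $J(0,\cdot)$ vanishes only on a null set. Next let $\cO_k\subset\cP$ be the set where there are at least $k$ growth rates, and let $\gamma_k$ be the $k$-th largest one. Growth rates are simple zeros and they are locally bounded. Hence $\cO_k$ is open, $\gamma_k$ is analytic on it, and $\gamma_k\to0$ at each boundary point of $\cO_k$ in $\cP$. The rate $\gamma_k$ is resonant exactly at the zeros of the analytic function
$$\Pi_k(\br)=J(-\gamma_k,\br)\prod_{j\in\{-,+,c\}}\sin(\pi\gamma_k/\kappa_j).$$
Consider a connected component of $\cO_k$. If it has a boundary point in $\cP$, then $\gamma=0$ is a simple zero of $J$ at that point. Nearby, $\gamma_k$ is small and it is the only small zero of $J$, so that $\Pi_k\neq0$. Otherwise the component is the whole of $\cP$, and it contains the point constructed above. In both cases the zeros of $\Pi_k$ form a null set. There are countably many components and values of $k$, which concludes the proof.
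\end{proof}

\noindent Our main result is now within reach.

\begin{theorem}\label{main}
The set $\cG$ is open and $\cP\setminus\cG$ has Lebesgue measure zero. Furthermore:
\begin{enumerate}
\item for each $\br\in\cG$, every bounded interval contains at most finitely many $m>0$ with $\cC(\br,m^2)=0$;
\item for each $m>0$, the set $\{\br\in\cP\,|\,\cC(\br,m^2)=0\}$ is closed in $\cP$ and it has measure zero.
\end{enumerate}
Outside these exceptional sets, $|\langle T_{VV}\rangle_\Psi|$ diverges as $V^{-2}$ at the Cauchy horizon for every Hadamard state $\Psi$ as in Theorem \ref{known}.
\end{theorem}

\begin{proof}
The topological statements follow from the continuity of $\cC$. Proposition \ref{crit} and Lemmas \ref{gen1} and \ref{gen2} show that $\cG$ has full measure and prove the first item. Rescaling \eqref{RW} gives $\cC(\sigma\br,m^2)=\sigma^{-4}\cC(\br,\sigma^2m^2)$ for $\sigma>0$. Hence $\cG$ is a cone and, at fixed $m$, each of its rays contains at most countably many zeros. The second item follows by integration in polar coordinates. The last assertion is Theorem \ref{known}.
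\end{proof}

\begin{remark}
One should not expect to remove the exceptional sets altogether, since the numerical results of \cite{HKZ} show that $\cC$ changes sign. Our argument determines neither this sign nor the position of the zeros. It also leaves open the massless, conformally coupled field, for which $z/\Lambda$ has a single prescribed value, and it does not address backreaction.
\end{remark}

\section{Black holes of given parameters -- sufficient conditions}

Theorem \ref{main} does not say whether a given black hole belongs to $\cG$. We conclude with an explicit criterion. For any fixed $0<|Q|<M$, it is met by all sufficiently small $\Lambda>0$. The relevant singularity now occurs when a growing and a decaying spherically symmetric mode have opposite rates.

\begin{theorem}\label{small}
If $0<|Q|<M$ and $r_c\geq4r_+$, then $\br\in\cG$. In particular $\cC(\br,m^2)\neq0$ for all sufficiently small $m>0$, and for all but finitely many $m>0$ in any bounded interval.
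\end{theorem}

\begin{proof}
We verify the first condition of Proposition \ref{crit}. By scaling we may assume $r_c=1$, so that $r_+\leq1/4$. We put $\lambda=-z$ and $\lambda_*\doteq4H^2+2M$.

\smallskip
{\em Step 1: the parameters.} From \eqref{spq},
$$4H^{-4}(M^2-Q^2)=(p-q)\big(s^2p-q(1-r_+)^2\big).$$
The last factor is positive, because $q<p(1+2r_+)$ and $(1+2r_+)(1-r_+)^2<s^2$. Thus $q<p$. For $j=+,c$ we have $2\kappa_j=H^2(1-r_+)(1+s/r_j-q/r_j^2)$, so that $\kappa_+-\kappa_c$ has the sign of $p-q$. Moreover $2\kappa_\pm=H^2(r_+-r_-)(1-r_\pm)(r_\pm-r_0)/r_\pm^2$. Hence
$$\kappa_c<\kappa_+<\kappa_-.$$
Finally $2M<2H^2sp\leq\frac58H^2$ and $2\kappa_c=2H^2-2M+2Q^2>\frac{11}8H^2$. Therefore
\begin{equation}\label{par}
\lambda_*<5H^2,\qquad\lambda_*r_+<2\kappa_c.
\end{equation}

{\em Step 2: there are no thresholds in $[-\lambda_*,0)$.} The function $\psi=r$ obeys $-(\Delta\psi_r)_r+2\psi=(4H^2+2M/r^3)r^2\psi$. Integrating against the positive ground state for $l=1$ we find $\lambda_1>\lambda_*$, that is $z_1<-\lambda_*$.

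For $l=0$, let $\psi$ be a bounded static solution with $\lambda>0$. Then $\chi=\Delta\psi_r$ is not identically zero, it vanishes at $r_+$ and at $1$, and it solves $-(\chi_r/r^2)_r=\lambda\chi/\Delta$. We compare it with
$$\chi_0=(r-r_+)(1-r)k,\qquad k=r^2+rr_++r_+^2+\tfrac12(r+r_+),$$
for which $-((\chi_0)_r/r^2)_r=4+r^{-2}+(2r_+^3+r_+^2)r^{-3}$. The polynomial $e=r^2+sr-p$ obeys $e\geq2r^2$ on $[r_+,1]$. Hence
$$(4+r^{-2})e-5k\geq4e+2-5k=r\big(\tfrac32-r-r_+\big)+2-\tfrac{13}2r_+-5r_+^2>0.$$
Since $\chi_0/\Delta\leq k/(H^2e)$, it follows that $-((\chi_0)_r/r^2)_r\geq5H^2\chi_0/\Delta$. Integrating against $\chi$ between two of its consecutive zeros gives $\lambda\geq5H^2>\lambda_*$.

From now on $l=0$. By Lemma \ref{zeros}, for $0<\lambda\leq\lambda_*$ there is exactly one growth rate $\gamma$. It increases from $0$ with $\lambda$, and the corresponding eigenfunction is positive.

\smallskip
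{\em Step 3: the rate reaches $\kappa_c$.} Suppose that $\vartheta\doteq\gamma/\kappa_c\leq1$ and consider $\psi=e^{\gamma x}(1-r)^\vartheta$, which vanishes at both ends of the exterior. Then $\Delta\psi_r/\psi=\vartheta\beta$ with $\beta=\kappa_cr^2-\Delta/(1-r)$, and
$$\frac1\psi\Big(-(\Delta\psi_r)_r+\frac{\gamma^2r^4}\Delta\psi\Big)=-\vartheta\beta_r+\vartheta^2\frac{r^2}{1-r}\Big(2\kappa_c-\frac f{1-r}\Big).$$
The last bracket is non-negative, because $f/(1-r)=H^2(r-r_0)(1-r_-/r)(1-r_+/r)$ increases to $2\kappa_c$. Thus the right hand side is at most $\vartheta$ times its value at $\vartheta=1$, which is
$$-2\kappa_cr+\frac{\Delta_r+2\kappa_cr^2}{1-r}=\lambda_*r^2-2M(1-r)^2-4Q^2r<\lambda_*r^2.$$
Integrating against the positive eigenfunction gives $\lambda<\vartheta\lambda_*$. Consequently $\gamma$ attains the value $\kappa_c$ at some $\lambda<\lambda_*$. Up to that point, by \eqref{par},
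\begin{equation}\label{lg}
\lambda r_+<2\gamma.
\end{equation}

{\em Step 4: $\tilde A$ vanishes for some $\gamma\in(0,\kappa_c)$.} Along the branch, $\tilde A=A(-i\gamma,z)$ is real and continuous for $0<\gamma<\kappa_c$. At $\omega=z=0$ we have $u_+=r/r_+$ and $u_c=r$. Thus the values $A_0,B_0$ of $A(\cdot,0),B(\cdot,0)$ at $\omega=0$ obey $A_0+B_0=r_+$ and $A_0^2-B_0^2=1$, whence $A_0>0$. Near that point $D(i\sigma,z)=-2A_0(\sigma-\gamma)(1+o(1))$. It follows that $\tilde A\to2A_0>0$ as $\gamma\downarrow0$.

As $x\to+\infty$ we have $U=U_*e^{-2\kappa_cx}+\dots$, where $U_*<0$ because $f_r(1)+z<0$. The power series of $\tilde u_c$ starts with
$$\tilde u_c=e^{\gamma x}\Big(1+\frac{U_*}{4\kappa_c(\kappa_c-\gamma)}e^{-2\kappa_cx}+\dots\Big).$$
Hence, as $\gamma\uparrow\kappa_c$, the solution $(\kappa_c-\gamma)\tilde u_c$ tends to a negative multiple of $u_c$, and thus of $u_+$. On the other hand $\tilde u_c=\tilde Au_++\tilde B\tilde u_+$, and $u_+,\tilde u_+$ remain a basis in the limit since $\kappa_c<\kappa_+$. Therefore $\tilde A\to-\infty$, which proves the claim.

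\smallskip
{\em Step 5: $a\tilde a\neq0$ at $\omega=i\gamma$ for $0<\gamma<\kappa_c$.} In the interior \eqref{rad} reads
$$-(|\Delta|\psi_r)_r+\big(\gamma^2r^4/|\Delta|+\lambda r^2\big)\psi=0.$$
It has no non-trivial solution decaying at both ends, so that $a\neq0$.

Next write $\tilde u_+=(r/r_+)e^{-\gamma x}\varphi$, where $\varphi$ is real and analytic at $r_+$ with $\varphi(r_+)=1$. Define
$$K\doteq\Delta\varphi_r+2\gamma r^2(1-\varphi)=|\Delta|\,e^{2\gamma x}\big(e^{-2\gamma x}(1-\varphi)\big)_r.$$
The radial equation is equivalent to $K_r=4\gamma r-(2\gamma r+\lambda r^2)\varphi$. We have $K(r_+)=0$ and, by \eqref{lg}, $K_r(r_+)>0$. Hence $K<0$ on a maximal interval $(r_*,r_+)$ of the interior. Since $\gamma<\kappa_+$, the function $e^{-2\gamma x}(1-\varphi)$ tends to $0$ at $r_+$. It is decreasing on $(r_*,r_+)$, so that $\varphi<1$ there. Then \eqref{lg} gives $K_r>0$ on the same interval. Thus $r_*=r_-$, and $K<0$ in the whole interior.

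If $\tilde a$ vanished, $\tilde u_+$ would be a multiple of $\tilde u_-$, and $e^{-2\gamma x}\varphi$ would be analytic at $r_-$. In that case
$$K-2\gamma r^2=\Delta e^{2\gamma x}(e^{-2\gamma x}\varphi)_r=O\big((r-r_-)^{1-\gamma/\kappa_-}\big).$$
Since $\gamma<\kappa_-$, $K$ would tend to $2\gamma r_-^2>0$ at $r_-$, a contradiction.

\smallskip
To conclude, consider the value of $z$ singled out in Step 4. It lies in $(-\lambda_*,0)\subset(z_1,0)$ and it is not a threshold, so that $c_0$ is regular there. The sum in \eqref{chat} has a single term. In \eqref{res} the coefficient of $1/\tilde A$ does not vanish, by Step 5 and because $0<\pi\gamma/\kappa_+<\pi\gamma/\kappa_c<\pi$. The other term is regular. Hence $\hat c_0$ has a pole, and Proposition \ref{crit} applies.
\end{proof}

\end{document}
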